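\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Coh}{Coh}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\done}{\hfill$\Box$\par\vspace{.1in}}
\newcommand{\claim}[1]{\par\vspace{.1in}\noindent{\bf Claim #1:}\ }

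\begin{document}

\begin{center}
{\LARGE Eilenberg-Steenrod Axioms}

\vspace{.08in}

{\LARGE for the Constructible Derived Category}

\vspace{.2in}

{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
MacPherson conjectured that his Eilenberg-Steenrod axioms for perverse
sheaves, with the dimension axiom removed, define the constructible
derived category.  We disprove this for every stratified variety, apart
from rationally acyclic varieties with one stratum.  Our main result is
that the conjecture becomes true after stabilization, over every field
of characteristic zero.  For a field algebraic over $\Q$, one imposes
the same axioms on $X \times \R^n$ for all $n$.  For a larger field,
such as $\C$, one also adds a circle factor for each element of a
transcendence basis.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about defining the constructible derived category in
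terms of graded vector spaces and long exact sequences alone.
MacPherson proposed such a definition, and conjectured that it agrees
with the usual one.  We show that the conjecture fails for essentially
every stratified variety (Theorem \ref{false}).  Our main result
(Theorem \ref{main}) is that a stabilized form of it is true over any
field of characteristic zero.

The conjecture is recorded in Grinberg's paper \cite{G}, which
constructs self-indexing stratified Morse functions as a tool for
MacPherson's axiomatic approach to perverse sheaves \cite{MP},
\cite{GrM}.  We begin with the classical model for that approach.

\subsection{Classical Cohomology Theories}

Consider cohomology theories on finite CW pairs, with values in finite
dimensional graded $\Q$-vector spaces, and with no dimension axiom.  It
follows from Brown's theorem \cite{Br} that such a theory is represented
by a rational spectrum, that is, by a complex of vector spaces.  These
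theories form a category equivalent to the bounded derived category of
a point.

Two features of this situation will matter.  The pairs are allowed to
have arbitrarily large dimension, and the field $\Q$ can act on a
spectrum in at most one way.

\subsection{MacPherson's Conjecture}

Let $X$ be a connected, smooth complex algebraic variety, with an
algebraic Whitney stratification $\cS$ whose strata are connected.  Fix
a field $k$.  A {\em standard pair} $(Y,Z)$ consists of a compact
codimension zero submanifold with corners $Y \subset X$ and a union $Z$
of its walls.  At each corner, a wall in $Z$ meets a wall not in $Z$.
All walls and corners are transverse to $\cS$.

A {\em Fary functor} attaches to each standard pair a finite dimensional
graded $k$-vector space.  It comes with pull-back and coboundary maps,
and satisfies the exactness, excision and homotopy axioms.  The axioms
are only outlined in \cite{G}; we spell them out in Definition
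\ref{fary}.  Fary functors form a category $\cF(X,\cS;k)$, and relative
hypercohomology gives a functor
$$\Phi : D^b_\cS(X;k) \to \cF(X,\cS;k).$$
MacPherson defines a perverse sheaf as a Fary functor satisfying a
dimension axiom: each stratified Morse critical point contributes
cohomology only in the degree given by its index.  That this recovers
the usual perverse sheaves is announced in \cite[Theorem 1.7]{G}.

\begin{conj}\label{conj} {\em (MacPherson; see \cite[Conjecture 1.8]{G})}
The categories $\cF(X,\cS;\C)$ and $D^b_\cS(X;\C)$ are equivalent.
\end{conj}

\begin{thm}\label{false}
Suppose that $\cS$ has more than one stratum, or that $H^i(X;\C) \neq 0$
for some $i > 0$.  Then, for $k = \C$, the functor $\Phi$ is not
faithful, and $\cF(X,\cS;\C)$ contains a monomorphism which does not
split.  In particular, $\cF(X,\cS;\C)$ is not equivalent to any
triangulated category.
\end{thm}

We do not decide the excluded case of a rationally acyclic variety with
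one stratum.  Theorem \ref{false} is proved in Section 3.  Its proof
involves only Fary functors which come from complexes, so further axioms
cannot repair the conjecture.  We also give a threefold for which $\Phi$
is not full, is not essentially surjective, and identifies
non-isomorphic complexes (Proposition \ref{exotic}).

The failure has two causes, matching the two features noted in Section
1.1.  Pairs in $X$ have bounded dimension, so they cannot see enough of
a long complex.  Also, cohomology groups record the action of $\C$ on a
complex only up to homotopy.  The next two theorems show that there are
no other causes.

\subsection{Stabilization}

The positive results do not use the complex structure.  Let $(M,\cS)$ be
a $C^\infty$ manifold with a Whitney stratification into finitely many
connected strata.  Replacing $M$ by $M \times \R^n$ does not change the
category $D^b_\cS$, but it provides more pairs.  A {\em stable Fary
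functor} is a sequence of Fary functors on the spaces $M \times \R^n$,
each being the restriction of the next to cylinders (Definition
\ref{stable}).  Write $\cF^\infty(M,\cS;k)$ for their category.

\begin{thm}\label{alg}
If $k$ is algebraic over $\Q$, then hypercohomology is an equivalence
$$D^b_\cS(M;k) \to \cF^\infty(M,\cS;k)$$
for every $(M,\cS)$.  For any other field $k$, this fails for a point or
for $\C^*$.
\end{thm}

Theorem \ref{alg} leaves out the field $\C$ of Conjecture \ref{conj}.
The remedy is to turn transcendental scalars into monodromies.  Let $k$
have characteristic zero, let $t = (t_i)_{i \in I}$ be a transcendence
basis of $k$ over $\Q$, and let $T$ be the circle.  A {\em $t$-twisted
Fary functor} is a compatible family of Fary functors on the spaces
$M \times T^J \times \R^n$, with $J \subset I$ finite, satisfying one
more axiom.

\vspace{.1in}

\noindent
{\bf Monodromy Axiom:}  Carrying a pair once around the $i$-th circle
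multiplies its cohomology by $t_i$.

\vspace{.1in}

\noindent
See Definition \ref{twisted} for details.  Write $\cF^\infty_t(M,\cS;k)$
for the resulting category, and $L_J$ for the rank one local system on
$T^J$ with monodromies $t_i$.

\begin{thm}\label{main}
Let $k$ be any field of characteristic zero, with a transcendence basis
$t$.  Sending $F$ to the hypercohomology of the complexes
$F \boxtimes L_J$ is an equivalence of categories
$$D^b_\cS(M;k) \to \cF^\infty_t(M,\cS;k).$$
\end{thm}

Thus both the objects and the morphisms of the constructible derived
category can be specified without any chain level data.  The proof has
three steps.

{\em Step 1: Induced maps (Section 4).}  The axioms provide pull-backs
only along inclusions.  We use the spare coordinates to construct
pull-backs along all continuous maps over $M$.

{\em Step 2: Representability (Section 5).}  Open subsets of the
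$M \times \R^n$ model all finite presheaves of spaces on $M$.  Brown
representability then produces a constructible complex over $\Q$, on
which $k$ acts up to homotopy.

{\em Step 3: Coefficients (Section 6).}  The circles make the action of
$\Q(t)$ coherent.  The rest of the action is then coherent automatically,
because $k$ is separable algebraic over $\Q(t)$.

\vspace{.1in}

We know of no earlier work on Conjecture \ref{conj} itself, but several
of the ingredients have precedents.  Representability is known for
theories defined on all diagrams of spaces, or on all spaces over a base
(see \cite{La}, \cite{MS}).  There the induced maps are part of the data.
We use representability in the form due to Neeman \cite{Ne} and Krause
\cite{Kr}.  On the real line, sheaves are compared with systems of
Mayer-Vietoris sequences in \cite{BGO}.  An analogue of Theorem
\ref{false} is the incompleteness of filtrated $K$-theory, found by
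Meyer and Nest \cite{MN}.  Almost split sequences are used in \cite{CCM}
to produce morphisms invisible to cohomology, and the same idea underlies
Section 3.  The difference between complexes over $k$ and complexes with
a $k$-action up to homotopy was studied by Rizzardo \cite{Ri} and by
Rizzardo and Van den Bergh \cite{RV}.  Proposition \ref{exotic} is a
topological relative of the examples in transcendence degree three in
\cite{RV}.

\section{Technical Preliminaries}

In this section, we give the definitions behind Theorem \ref{main} and
collect some general facts.  We fix $(M,\cS)$ as in Section 1.3.  A
product of $M$ with a connected manifold is given the product
stratification, still denoted by $\cS$.  We write $(-)^\vee$ for the
$k$-linear dual.

\subsection{Fary Functors}

\begin{defn}
A domain is a compact set $A = \{ f \leq 0 \} \subset M$, where $f$ is
smooth and $0$ is a regular value of $f|_S$ for all $S \in \cS$.  A
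standard pair is a pair of domains $A = \{ f \leq 0 \}$,
$B = \{ g \leq 0 \}$, such that $(0,0)$ is a regular value of $(f,g)|_S$
for all $S \in \cS$.  We write $(A',B') \subset (A,B)$ if $A' \subset A$
and $B' \subset B$.
\end{defn}

We do not require $B \subset A$.  The corresponding pair in the sense of
Section 1.2 is $Y = A \setminus B^\circ$, $Z = A \cap \partial B$.  Every
$(Y,Z)$ arises in this way, by continuing the two kinds of walls past
the corners and closing them up.  A {\em smooth family} of standard
pairs is one which stays in a compact set and is given by functions
depending smoothly on the parameter.

\begin{defn}\label{fary}
A Fary functor $H$ is a contravariant functor $(A,B) \mapsto H^*(A,B)$,
from standard pairs and inclusions to graded $k$-vector spaces of finite
total dimension.  It is equipped with natural maps
$\delta : H^i(B) \to H^{i+1}(A,B)$ for $B \subset A^\circ$, where
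$H^*(B) = H^*(B,\emptyset)$.  The axioms are as follows.

(Exactness)  For $B \subset A^\circ$, the long sequence
$$\cdots \to H^i(A,B) \to H^i(A) \to H^i(B) \to H^{i+1}(A,B) \to \cdots$$
is exact.

(Excision)  An inclusion $(A',B') \subset (A,B)$ with
$A' \setminus B' = A \setminus B$ induces an isomorphism.

(Homotopy)  For a non-decreasing smooth family of standard pairs
$(A_\tau,B_\tau)$, $\tau \in [0,1]$, the map
$H^*(A_1,B_1) \to H^*(A_0,B_0)$ is an isomorphism.

\noindent
A morphism is a $k$-linear natural transformation of degree zero
commuting with $\delta$.
\end{defn}

It is easier to work with open sets, and with homology.  For open
$U, V \subset M$, put
$$h_i(U,V) = \varinjlim H^i(A,B)^\vee, \qquad
H^i(U,V) = h_i(U,V)^\vee = \varprojlim H^i(A,B).$$
The limits run over the standard pairs with $A \subset U$ and
$B \subset V$.  By Sard's theorem, any two compact subsets of $U$ and $V$
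lie in the interior of such a pair, so the index set is directed.  We
call $(U,V)$ an {\em open pair} if $V \subset U$.

\begin{lemma}\label{open}
(i)  The functor $h_*$ commutes with directed unions.

(ii)  Each open pair has a natural long exact homology sequence.

(iii)  The maps $h_*(U, U \cap V) \to h_*(U,V) \to h_*(U \cup V, V)$ are
isomorphisms.

(iv)  For a standard pair, $H^*(A,B) \to H^*(A^\circ,B^\circ)$ is an
isomorphism.
\end{lemma}

\pf Part (i) holds because domains are compact.  Part (ii) holds because
the pairs with $B \subset A^\circ$ are cofinal when $V \subset U$.  For
(iv), note that $(\{ f \leq -\epsilon \}, \{ g \leq -\epsilon \})$ is a
standard pair for small $\epsilon \geq 0$, by Whitney's condition (a).
These pairs exhaust $(A^\circ,B^\circ)$, and the homotopy axiom applies.

For (iii), we use the following remark.  Let $\{ g \leq 0 \}$ be a domain
and let $K \subset U$ be compact.  Choose a smooth $\phi \geq 0$ which
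vanishes near $K$ and is positive outside $U$.  Then, for large generic
$c$, the set $\{ g + c\phi \leq 0 \}$ is a domain contained in $U$.
Indeed, $d\phi = 0$ wherever $\phi = 0$.  Elsewhere it suffices that $c$
be a regular value of $-g/\phi$ on each stratum.

Let $(A,B)$ lie in $(U,V)$, and let $B_0 \subset B \cap U$ be compact.
The remark, with $K = A \cup B_0$, gives a domain $B'$ which agrees with
$B$ near $A$ and satisfies $B_0 \subset B' \subset B \cap U$.  By
excision, $H^*(A,B) \cong H^*(A,B')$.  Hence the first map is onto.  It
is injective because $B_0$ was arbitrary.

For the second map, the pairs $(A,B)$ in $(U \cup V, V)$ with
$A \setminus B^\circ \subset U$ are cofinal.  Given a compact
$A_0 \subset A \cap U$, apply the remark to $A$ with
$K = A_0 \cup (A \setminus B^\circ)$.  This gives a standard pair $(A',B)$
with $A_0 \subset A' \subset A \cap U$ and
$A' \setminus B = A \setminus B$.  We conclude in the same way. \done

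In particular, $h_*$ has Mayer-Vietoris sequences.  By (iii) and (iv), a
natural transformation of the groups $H^*$ on open pairs, commuting with
$\delta$, defines a morphism of Fary functors.

\subsection{Stable and Twisted Fary Functors}

\begin{defn}\label{stable}
A stable Fary functor on $M$ is a sequence of Fary functors $H_n$ on
$M \times \R^n$, $n \geq 0$, with isomorphisms
$$H^*_n(A,B) \cong H^*_{n+1}(A^\circ \times \R, \, B^\circ \times \R)$$
commuting with pull-backs and coboundaries.  Morphisms are sequences of
morphisms compatible with these isomorphisms.
\end{defn}

Dualizing and passing to the limit identifies the homology of any open
pair in $M \times \R^n$ with the homology of its product with $\R$.

Let $T = \R/\Z$, and let $T' = T \setminus \{ 1/2 \}$.  Suppose $M$ has
$T$ as a factor, and let $(A_\tau,B_\tau)$ be the rotation of a standard
pair by $\tau \in T$.  A slight enlargement of one of these pairs
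contains all the nearby ones.  The resulting pull-backs are isomorphisms,
by the homotopy axiom applied to a linear interpolation of the defining
functions.  So the groups $H^*(A_\tau,B_\tau)$ form a local system on $T$.
This gives the meaning of the monodromy axiom.

\begin{defn}\label{twisted}
A $t$-twisted Fary functor consists of a stable Fary functor $H_J$ on
$M \times T^J$ for each finite $J \subset I$, and of isomorphisms
$$H^*_{J,n}(A,B) \cong H^*_{J',n}
(A^\circ \times (T')^{J' \setminus J}, \,
B^\circ \times (T')^{J' \setminus J})$$
for $J \subset J'$.  These must be transitive, and must commute with
pull-backs, coboundaries and the isomorphisms of Definition \ref{stable}.
For $i \in J$, the monodromy of $H^*_{J,n}(A,B)$ around the $i$-th circle
must equal $t_i$.  Morphisms are compatible families of morphisms.
\end{defn}

\subsection{Constructible Complexes}

For a commutative ring $R$, let $\cD(M;R)$ be the unbounded derived
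$\infty$-category of sheaves of $R$-modules.  Sheaves on a manifold are
hypercomplete \cite[Section 7.2]{Lu}, that is, equivalences are detected
on stalks.  So $\cD(M;R)$ is also the category of sheaves with values in
the derived $\infty$-category of $R$.  Let $\cD_\cS(M;R)$ consist of the
complexes whose cohomology sheaves are locally constant on the strata,
with no finiteness condition.  The symbols $\Hom$ and $\End$ always refer
to the homotopy category.

For $E \in \cD_\cS(M;R)$, put $H^*(A,B;E) = H^*(A, A \cap B; E)$.
Exactness and excision are clear.  For a smooth family of standard pairs,
Thom's first isotopy lemma \cite[I.1.5]{GM} shows that these groups form a
local system on $[0,1]$.  If the family is non-decreasing, restriction to
$(A_0,B_0)$ maps this local system to a constant one, isomorphically at
$\tau = 0$.  This proves the homotopy axiom.

Let $x$ be a point of a stratum $S$, and choose a chart at $x$ in which
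$S$ is linear.  There is a closed ball $B_x$ around $x$ such that every
closed ball $B \subset B_x$ with center in $S$ is a domain.  Otherwise we
would find points $y_i \in S$, and points $x_i \neq y_i$ in a stratum
$S'$, both tending to $x$, with $x_i - y_i$ orthogonal to $T_{x_i} S'$.
This contradicts Whitney's condition (b).

\begin{lemma}\label{balls}
(i)  A complex $E \in \cD(M;R)$ lies in $\cD_\cS(M;R)$ if and only if
$H^*(B_x^\circ;E) \to H^*(B^\circ;E)$ is an isomorphism for all $x$ and
$B$ as above.

(ii)  The stalk functors on $\cD_\cS(M;R)$ are corepresented by objects
$G_x$, and these form a set of compact generators.
\end{lemma}

\pf Interpolating centers and radii joins $B$ to $B_x$ by an increasing
family of domains.  So the condition in (i) is necessary, by the homotopy
axiom and exhaustion of open balls by closed ones.  Conversely, the
condition implies that $H^*(B_x^\circ;E) \to \cH^*(E)_y$ is an isomorphism
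for all $y \in S \cap B_x^\circ$.  So $\cH^*(E)|_S$ is constant near $x$.

By (i), the subcategory $\cD_\cS(M;R)$ is the right orthogonal of a set of
objects.  So its inclusion has a left adjoint.  Let $G_x$ be the image
under this adjoint of the constant sheaf on $B_x^\circ$, extended by zero.
It corepresents the stalk at $x$.  The subcategory is closed under
colimits, and stalks commute with colimits and detect zero objects.  This
proves (ii), which is well known (compare \cite{GPS}). \done

\begin{defn}\label{naive}
For a subring $R \subset k$, let $\cN(M;R)$ be the following category.
An object is a complex $E \in \cD_\cS(M;R)$ with an $R$-algebra
homomorphism $k \to \End(E)$, such that each $\cH^*(E)_x$ has finite total
dimension over $k$.  A morphism is an element of $\Hom(E,E')$ commuting
with $k$.
\end{defn}

Note that $\cN(M;k) = D^b_\cS(M;k)$.  The cohomology sheaves of any
$E \in \cN(M;R)$ are constructible sheaves of $k$-vector spaces, almost
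all zero.  So the groups $H^*(A,B;E)$ are finite dimensional over $k$, and
they form a Fary functor.  By the Mittag-Leffler condition, its value on
an open pair is the usual hypercohomology $H^*(U,V;E)$.  Pulling $E$ back
along the projections $p : M \times \R^n \to M$ gives a stable Fary
functor.  We denote both of these by $\Phi(E)$.

\subsection{Brown Representability}

\begin{lemma}\label{brown}
Let $\cT$ be a presentable stable $\infty$-category.  Let $\cC$ be a small
full triangulated subcategory of its homotopy category, which consists of
compact objects and generates $\cT$.  Let $h$ be a homological functor
from $\cC$ to $k$-vector spaces.  For $E' \in \cT$, put
$$\bar h(E') = \varinjlim_{C \to E', \; C \in \cC} h(C).$$

(i)  The functor $\bar h$ is homological, extends $h$, and commutes with
filtered colimits.

(ii)  There is an $E \in \cT$ with $\Hom(-,E) \cong \bar h(-)^\vee$.

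(iii)  For any $E'$, every natural transformation
$\Hom(-,E')|_\cC \to \Hom(-,E)|_\cC$ is induced by a unique element of
$\Hom(E',E)$.
\end{lemma}

\pf That $\bar h$ is a homological extension of $h$ preserving direct sums
is \cite[Proposition 2.3]{Kr}.  It commutes with filtered colimits because
the objects of $\cC$ are compact.  A cohomological functor on a compactly
generated triangulated category which takes sums to products is
representable \cite[Theorem 3.1]{Ne}.  This gives (ii).  Part (iii) is the
equality $\bar h(E')^\vee = \varprojlim_{C \to E'} \Hom(C,E)$. \done

\section{Failure of the Conjecture}

In this section, $k = \C$.

\vspace{.1in}

\noindent
{\bf Proof of Theorem \ref{false}:}
{\it Step 1.}  There is a connected open union of strata $U$ which is not
rationally acyclic.  Indeed, if $X$ is not acyclic, take $U = X$.
Otherwise, take $U = X \setminus S$, where $S$ is a closed stratum of
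complex codimension $c > 0$.  Then
$H^{2c-1}(U;\Q) \cong H^0(S;\Q) \neq 0$.

Let $m \geq 1$ be the largest integer with $H^m(U;\Q) \neq 0$.  There is a
map $g : U \to S^m$ which pulls the generator back to a class $\xi \neq 0$
in $H^m(U;\Q)$.  Indeed, the only obstruction to realizing a given class
by a map to the rationalized sphere lies in $H^{2m}(U;\Q) = 0$.  Such a
map factors through a finite stage of the telescope, because $U$ has the
homotopy type of a finite complex.

{\it Step 2.}  It suffices to find a morphism $\iota : F' \to F$ of bounded
complexes on $U$, with locally constant cohomology of finite rank, such
that:

(a)  $\iota$ is injective on the cohomology of every standard pair in the
unstratified manifold $U$;

(b)  the induced map on the cohomology of open pairs in $U$ has no
$\C$-linear natural retraction commuting with $\delta$.

\noindent
To see this, let $j : U \to X$ be the inclusion.  The complexes $Rj_*F'$
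and $Rj_*F$ are $\cS$-constructible.  By Lemma \ref{open},
$$H^*(A,B;Rj_*F) =
H^*(A^\circ \cap U, \, A^\circ \cap B^\circ \cap U; \, F),$$
which is an inverse limit of groups as in (a).  So $\Phi(Rj_*\iota)$ is
injective on every pair, and is therefore a monomorphism.  A retraction of
it would extend to open pairs, contradicting (b).  Now complete
$Rj_*\iota$ to a distinguished triangle.  The connecting morphism is
non-zero, and it acts by zero on all pairs.  So $\Phi$ is not faithful.
Finally, every monomorphism in a triangulated category splits.

{\it Step 3.}  Suppose $m = 1$.  Let $\lambda \in \C$ be transcendental, and
consider the $\C[s^{\pm 1}]$-modules
$$N' = (s - \lambda) N \; \subset \; N = \C[s^{\pm 1}]/(s - \lambda)^2.$$
Regard them as local systems on $S^1$, and let $\iota : F' \to F$ be the
pull-back under $g$.  Both modules are vector spaces over $\Q(s)$.  So
$\iota$ splits as a map of sheaves of $\Q$-vector spaces, which gives (a).
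A retraction as in (b) would give, in degree zero, a $\C$-linear retraction
of sheaves.  This is impossible, since some loop in $U$ acts on $N$ by a
Jordan block of size two.

{\it Step 4.}  Suppose $m \geq 2$, and put $n = \dim_\R X$.  The chain
algebra of $\Omega S^m$ is quasi-isomorphic to $\Lambda = \C[u]$, with zero
differential and with $u$ in cohomological degree $1 - m$.  Complexes on
$S^m$ with locally constant cohomology correspond to dg $\Lambda$-modules.
For a graded $\Lambda$-module $N$, let $F_N$ be the pull-back to $U$ of the
corresponding complex.  Put
$$N' = u\Lambda/u^{n+1}\Lambda, \qquad
N = \Lambda/u^{n+1}\Lambda \; \oplus \; u\Lambda/u^n\Lambda.$$
Let $\iota : N' \to N$ have the inclusion and the projection as its
components.  We show that $F_{N'} \to F_N$ satisfies (a) and (b).

A standard pair $(Y,Z)$ in $U$ is a finite CW pair of dimension at most $n$.
Hence $H^*(Y,Z;F_N) = \Ext^*_\Lambda(Q,N)$, naturally in $N$, where $Q$ is a
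semi-free dg module with one generator of degree $-q$ for each relative
$q$-cell.  As $\Lambda$ is a graded principal ideal domain, $Q$ is
quasi-isomorphic to a finite sum of shifts of $\Lambda$ and of modules
$\Lambda/u^e\Lambda$.  The complex $\C \otimes^L_\Lambda Q$ lives in degrees
$[-n,0]$, while $\C \otimes^L_\Lambda \Lambda/u^e\Lambda$ has cohomology in
two degrees which are $e(m-1)+1$ apart.  So only exponents $e < n$ occur.

The map $\iota$ is injective, which takes care of the summands $\Lambda$.
For the other summands, there is a natural exact sequence (ignoring shifts)
$$0 \to N/u^e N \to \Ext^*_\Lambda(\Lambda/u^e\Lambda, N) \to
\ker(u^e : N \to N) \to 0.$$
The map $\iota$ is injective on the right-hand term.  For $e < n$, its
second component is bijective on the left-hand term.  This proves (a).

{\it Step 5.}  Let $\rho$ be a retraction as in (b).  The cohomology sheaves
of $F_N$ and $F_{N'}$ are constant, so on stalks $\rho$ gives a graded
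linear retraction $\rho_0 : N \to N'$.

Triangulate $U$, and let $U_p$ be the complement of the dual
$(n-p-1)$-skeleton.  Then $\rho$ acts on the spectral sequence of this
filtration by open sets.  The group $H^*(U_p,U_{p-1};F_N)$ is a product of
copies of $H^*(\R^n, \R^n \setminus \R^{n-p}; F_N)$, one for each
$p$-simplex.  Each copy is identified with a stalk by means of inclusions
and $p$ coboundary maps.  So $\rho$ acts as $1 \otimes \rho_0$ on
$E_2^{p,q} = H^p(U;\C) \otimes N^q$.

All degrees in $N$ and $N'$ are multiples of $m-1$, so $E_2 = E_m$.
Comparison with the Wang sequence on $S^m$ gives
$d_m(1 \otimes v) = \pm \, \xi \otimes uv$, with a sign depending only on
$\deg v$.  Since $\xi \neq 0$, the map $\rho_0$ commutes with $u$.  The
generator of $N'$ is then equal to
$$\rho_0(u,u) = u \, \rho_0(1,0) + \rho_0(0,u).$$
Both terms on the right are killed by $u^{n-1}$, and the generator is not.
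This contradiction proves (b). \done

\begin{rmk}{\em
Steps 4 and 5 work over any field of characteristic zero.  For example, the
conjecture fails with rational coefficients for every proper $X$ of positive
dimension.}
\end{rmk}

\begin{prop}\label{exotic}
Let $X$ be the product of $\C$ with the complement of four general lines in
$\C P^2$, with a single stratum.  Then $\Phi$ is not full, is not injective
on isomorphism classes, and is not essentially surjective.  The same is true
for the functor to $\cF^\infty(X,\cS;\C)$.
\end{prop}

\pf By Hattori's theorem \cite{Ht}, $X$ is homotopy equivalent to the
$2$-skeleton of the $3$-torus.  So $\pi = \pi_1(X) = \Z^3$, and $\pi_2(X)$
is a free $\Z[\pi]$-module of rank one.  Represent its generator by an
embedded sphere $\Sigma \subset X$, with a compact tubular neighborhood $A$.
Note that $\Sigma$ is homologous to zero in $X$.

Let $L$ be a rank one local system whose three monodromies are algebraically
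independent.  Its fiber is a vector space over the fraction field of
$\Q[\pi]$, so $\Ext^i_{\Q[\pi]}(L,L) = 0$ for $i > 0$.  Write $\Ext_\Q$ for
Ext groups in $\cD(X;\Q)$.  The spectral sequence of the universal cover now
gives
$$\Ext^1_\Q(L,L) = 0, \qquad
\Ext^2_\Q(L,L) \cong \Hom_\pi(\pi_2(X), \End_\Q(\C)) \cong \End_\Q(\C).$$
The composite isomorphism is restriction to $\Sigma$.  It respects
composition with complex scalars on either side.  By the first equality, an
endomorphism over $\Q$ of an extension of $L$ by $L[1]$ is determined by its
action on the cohomology sheaves.

Every class in $\Ext^2_\C(L,L) = H^2(X;\C) = \C^3$ vanishes on $\Sigma$, and
therefore vanishes in $\Ext^2_\Q(L,L)$.  So a non-split complex extension of
$L$ by $L[1]$ becomes isomorphic to $L \oplus L[1]$ in $\cN(X;\Q)$.  Thus
$\Phi$ is not injective on isomorphism classes.

Let $\phi \in \Ext^2_\Q(L,L)$ correspond to the identity of $\C$.  It
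commutes with $\C$, and it maps $H^0(A;L)$ isomorphically onto $H^2(A;L)$.
All classes in $\Ext^2_\C(L,L)$ vanish on $A$, so $\Phi$ is not full.

Let $E$ be the extension of $L$ by $L[1]$ with class $\phi$.  Each complex
scalar extends uniquely to an endomorphism of $E$, so $E \in \cN(X;\Q)$.  We
have $\dim_\C H^*(A;E) = 2$.  Suppose $\Phi(E) \cong \Phi(F)$ with
$F \in D^b_\cS(X;\C)$.  Then $F$ has the same cohomology sheaves as $E$, so
it is a complex extension of $L$ by $L[1]$.  It splits over $A$, and
$\dim_\C H^*(A;F) = 4$.  This is a contradiction. \done

\section{Construction of the Induced Maps}

We now start on the proof of Theorem \ref{main}.  Fix a stable Fary functor
$H$ on $M$.  For a finite set $a$ of positive integers, put
$M_a = M \times \R^a$.  An {\em open pair over $M$} is an open pair
$P = (U,V)$ in some $M_a$, and we call $a$ its set of coordinates.  Define
$h_*(P)$ as the homology of the preimage of $P$ in $M \times \R^n$, for any
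large $n$.

If $a \subset a'$, and the projection $M_{a'} \to M_a$ carries $P'$ into $P$,
we obtain a map $h_*(P') \to h_*(P)$.  Call such maps {\em elementary}.

\begin{prop}\label{maps}
The elementary maps extend to a functor $h_*$ on the category of open pairs
over $M$ and all continuous maps over $M$.  This functor is compatible with
boundary maps, and is invariant under homotopies over $M$.  Morphisms of
stable Fary functors commute with the induced maps.  If $H = \Phi(E)$, the
induced maps are dual to the usual pull-backs in hypercohomology.
\end{prop}

The proof is based on the following lemma.

\begin{lemma}\label{star}
Let $a \cap b = \emptyset$, let $U \subset M_a$ be open, and let
$s : U \to \R^b$ be continuous.  Let $\Theta \subset U \times \R^b$ be an open
neighborhood of the graph of $s$, whose fiber over each $y \in U$ is
star-shaped about $s(y)$.  Then $h_*(\Theta) \to h_*(U)$ is an isomorphism.
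\end{lemma}

\pf {\it Step 1.}  Let $b$ have one element, and let $\Theta = U \times O$ for
an interval $O$.  By Lemma \ref{open}(i), we may assume that
$O = (c-r,c+r)$, and that $U$ is the interior of a domain $\{ f \leq 0 \}$.
Here we first enlarge $a$ so that $a \cup b = \{ 1, \dots, n \}$.  For
$r, \nu > 0$, put
$$A_{r,\nu} = \{ (y,z) \; | \; r^2 \tanh(\nu f(y)) + (z-c)^2 \leq 0 \}.$$
This is a domain: for transversality, use the $z$-direction where $z \neq c$,
and the hypothesis on $f$ where $z = c$.  The $A_{r,\nu}$ vary smoothly, and
increase with $r$ and $\nu$.  So all inclusions between them induce
isomorphisms.  For fixed $r$, their interiors exhaust $U \times (c-r,c+r)$.
For variable $r$, they exhaust $U \times \R$.  Parts (i) and (iv) of Lemma
\ref{open} finish this case.

{\it Step 2.}  For a given $b$, the lemma follows from the case of products
$W \times O$, with $O$ convex.  Indeed, by compactness of segments, $\Theta$
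is the union of the open products $W \times O \subset \Theta$ with $O$ convex
and $s(W) \subset O$.  The intersection of two such products is another one,
and it projects onto the intersection of their projections.  So
Mayer-Vietoris and induction give the result for finite unions of such
products.  Lemma \ref{open}(i) then gives it for $\Theta$.  In particular, the
lemma holds when $b$ has one element.

{\it Step 3.}  Let $O \subset \R^b$ be open and convex, and let $O'$ be its
projection along one coordinate.  The map $W \times O \to W \times O'$ has
intervals as fibers, and it has a continuous section, by a partition of unity.
So it induces an isomorphism.  Induction on the size of $b$ gives
$h_*(W \times O) \cong h_*(W)$. \done

\noindent
{\bf Proof of Proposition \ref{maps}:}  Let $f : P \to P'$ be a map over $M$,
where $P = (U,V)$ has coordinates $a$ and $P' = (U',V')$ has coordinates $b$.
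Suppose first that $a \cap b = \emptyset$.

A {\em tube} for $f$ is an open pair $\Theta = (\Theta_U,\Theta_V)$ in
$M_{a \cup b}$ which projects into both $P$ and $P'$, and whose members are
neighborhoods of the graphs of $f|_U$ and $f|_V$ as in Lemma \ref{star}.  There
is a largest tube.  Its first member consists of the $(y,y')$ in
$U \times_M U'$ for which the segment from $f(y)$ to $y'$ lies in $U'$, and its
second member is defined likewise.  By Lemma \ref{star} and the five lemma, we
may define
$$f_* : h_*(P) \xleftarrow{\;\cong\;} h_*(\Theta) \longrightarrow h_*(P').$$
Comparison with the largest tube shows that $f_*$ does not depend on $\Theta$.
It is clearly compatible with boundary maps.  It has three further properties.

(1)  Let $q : P' \to P''$ be a projection inducing an elementary map.  Then
$(qf)_*$ is the composition of $f_*$ with that elementary map.  Indeed, the
product of a tube for $qf$ with the forgotten coordinates is a tube for $f$,
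viewed as a map to the full preimage of $P''$.

(2)  Let $g : P' \to P''$, and suppose that $P$, $P'$, $P''$ have pairwise
disjoint coordinates.  Then $(gf)_* = g_* f_*$.  Indeed, let $\Theta$ be a tube
for $g$, and consider the map $(f,gf) : P \to \Theta$.  By (1), composing
$(f,gf)_*$ with the two elementary maps out of $h_*(\Theta)$ gives $f_*$ and
$(gf)_*$.

(3)  Let $\tilde P$ be a copy of $P$ in disjoint coordinates, and let
$\iota : \tilde P \to P$ be the relabeling.  Then $\iota_*$ is an isomorphism.
Indeed, the largest tube is symmetric in its two factors, so Lemma \ref{star}
applies to both projections.

Now let $a$ and $b$ be arbitrary.  We claim that there is a unique map
$h_*(f) : h_*(P) \to h_*(P')$ such that
\begin{equation}\label{char}
h_*(f) \circ e_* = (fe)_*
\end{equation}
for every $e : Q \to P$ whose source has coordinates disjoint from $a \cup b$.
By (3), we must put $h_*(f) = (f\iota)_* \, \iota_*^{-1}$, for a copy $\tilde P$
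in new coordinates.  Any two choices of $\tilde P$ give the same map, by (2)
applied to a third copy disjoint from both.  To check (\ref{char}), take
$\tilde P$ disjoint from $Q$ as well, factor $e$ through $\iota$, and use (2)
again.

Equation (\ref{char}) shows that $h_*$ is a functor.  By (1), it extends the
elementary maps.  In particular, $P \times \R \to P$ induces an isomorphism.  So
all sections of this projection induce the same map, which gives homotopy
invariance.

Every $h_*(f)$ is composed of elementary maps and their inverses.  So it commutes
with morphisms of stable Fary functors.  Finally, the graph of $f$ is a section
of $\Theta \to P$ whose composition with $\Theta \to P'$ is $f$.  This gives the
assertion about $\Phi(E)$. \done

\section{Construction of the Complex}

In this section, we determine all stable Fary functors in characteristic zero.

\begin{thm}\label{rep}
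For any field $k$ of characteristic zero, the functor
$\Phi : \cN(M;\Q) \to \cF^\infty(M,\cS;k)$ is an equivalence.
\end{thm}

We begin with some notation.  All presheaves below are defined on the non-empty
open subsets of $M$.  For an open $W$, let $y(W)$ be the presheaf of spaces whose
value on $W'$ is a point if $W' \subset W$, and is empty otherwise.  A {\em CW
presheaf} is one built from cells $y(W) \times D^q$.  Every pair of presheaves of
spaces has a functorial CW approximation.  See \cite{DL} for the homotopy theory
of such diagrams.

For a space $U$ over $M$, let $\Sec(U)$ be its presheaf of spaces of continuous
sections.  The functor $\Sec$ has a left adjoint $K \mapsto |K|$.  It sends
$y(W) \times D^q$ to $W \times D^q$, and sends homotopies to homotopies over $M$.

Let $\cT$ be the $\infty$-category of presheaves of spectra.  For a pair of
presheaves of spaces, let $[K,L] \in \cT$ be the cofiber of
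$\Sigma^\infty_+ L \to \Sigma^\infty_+ K$.  For an open pair $P = (U,V)$ over $M$,
put $[P] = [\Sec(U),\Sec(V)]$, and write $[U]$ if $V$ is empty.  The objects $[W]$,
for $W \subset M$, are compact generators of $\cT$.  The triangulated category
$\cC$ which they generate is the Spanier-Whitehead category of finite pointed CW
presheaves.  That is, its objects are formal shifts of such presheaves, and its
morphisms are stable homotopy classes \cite[Section 2.1]{La}.  So, just as for
spaces, a homology theory on finite pairs of CW presheaves defines a homological
functor on $\cC$.

\begin{lemma}\label{compare}
(i)  Let $U \subset M \times \R^n$ be open.  The stalk of $\Sec(U)$ at $x$ is
weakly equivalent, by evaluation, to the fiber $U_x$.

(ii)  Let $E \in \cD(M;\Q)$, viewed as an object of $\cT$.  For open pairs $P$ over
$M$, there are isomorphisms $H^i(P;p^*E) \cong \Hom([P],E[i])$.  They are natural in
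$E$ and for all maps over $M$, and they commute with coboundaries.
\end{lemma}

\pf A singular $q$-simplex of the stalk is the germ of a map
$W \times \Delta^q \to U$ over $M$.  Suppose such a germ is given on
$W \times \partial\Delta^q \cup \{ x \} \times \Delta^q$.  By Tietze's theorem, it
extends to a map to $M \times \R^n$ over $M$.  The extension lands in $U$ after
shrinking $W$.  So evaluation at $x$ is a trivial Kan fibration, which proves (i).

The mapping spectrum $\Map([U],E)$ is the limit of the $R\Gamma(W;E)$ over the
category of all maps $W \times \Delta^q \to U$ over $M$.  Since
$R\Gamma(W;E) \simeq R\Gamma(W \times \Delta^q; p^*E)$, pull-back along these maps
defines a natural morphism
$$R\Gamma(U;p^*E) \to \Map([U],E).$$
It is an equivalence for $U = W \times O$ with $O$ convex, because then
$\Sec(U) \simeq y(W)$.  The left side is a sheaf in the variable $U$.  So is the right
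side.  Indeed, $\Map(-,E)$ inverts stalkwise equivalences, so by (i) this reduces to
the fact that $U_x$ is the homotopy colimit of the \v{C}ech nerve of any open cover.
A map of sheaves on $M \times \R^n$ which is an equivalence on a basis is an
equivalence.  Taking fibers gives the statement for pairs. \done

\noindent
{\bf Proof of Theorem \ref{rep}:}  Let $H$ be a stable Fary functor.  By Proposition
\ref{maps}, the functor $h_*$ extends to all pairs of spaces over $M$ which are
homotopy equivalent over $M$ to open pairs.

\claim{1} For every finite pair $(K,L)$ of CW presheaves, $(|K|,|L|)$ is homotopy
equivalent over $M$ to an open pair.  The groups $h_*(|K|,|L|)$ form a homology theory
on such pairs.

\vspace{.1in}

\pf Consider a finite simplicial complex whose simplices $\sigma$ are labeled by
non-empty open sets $W_\sigma \subset M$, with $W_\sigma \subset W_\tau$ whenever
$\tau \subset \sigma$.  It defines a CW presheaf $K$, where $K(W)$ is the union of the
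$\sigma$ with $W \subset W_\sigma$.  Every finite pair is homotopy equivalent to a
labeled complex and a subcomplex.  This is proved cell by cell, as in
\cite[Theorem 2C.5]{Ha}.  An attaching map is a map $S^{q-1} \to K(W)$.  We make it
simplicial, attach its simplicial mapping cone, and label all the new simplices by $W$.

Let $K$ be a labeled complex with $n+1$ vertices.  Place it in the standard simplex of
the hyperplane $\{ \sum z_v = 1 \} \cong \R^n$, and fix $0 < \epsilon < 1/(n+1)$.  For a
simplex $\sigma$ and a subcomplex $L$, put
$$O_\sigma = \{ z \; | \; z_v < \epsilon \mbox{ for all } v \notin \sigma \}, \qquad
O(L) = \bigcup_{\sigma \subset L} W_\sigma \times O_\sigma.$$
The set $O_\sigma$ is open and convex, and contains $\sigma$.  We have
$O_\sigma \cap O_\tau = O_{\sigma \cap \tau}$, which is empty if $\sigma \cap \tau$ is.
It follows that $L \mapsto O(L)$ preserves unions and intersections.

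Let $r(z)$ be the point of the standard simplex whose coordinates are proportional to
the numbers $\max(z_v - \epsilon, 0)$.  Then $r(O_\sigma) \subset \sigma$, so $r$ defines
a map $O(L) \to |L|$ over $M$.  Straight line homotopies show that it is homotopy inverse
to the natural map $|L| \to O(L)$, for all $L$ at once.  This proves the first assertion.
Exactness and excision now follow from Lemma \ref{open}, and homotopy invariance follows
from Proposition \ref{maps}. \done

We obtain a homological functor on $\cC$.  Lemma \ref{brown} extends it to a functor
$\bar h$ on $\cT$, whose dual is represented by some $E \in \cT$.  The field $k$ acts on
$\bar h$, which gives a homomorphism $k \to \End(E)$.  Write $\bar h_*$ for the sum of the
shifts of $\bar h$.

Let $P = (U,V)$ be an open pair over $M$.  By Lemma \ref{brown}(i), $\bar h_*([P])$ is the
direct limit of the $h_*(|K|,|L|)$, over the finite subpairs of a CW approximation of
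$(\Sec(U),\Sec(V))$.  By adjunction, each of these comes with a map $(|K|,|L|) \to P$.  So
we get a natural map, commuting with boundaries,
$$\alpha : \bar h_*([P]) \to h_*(P).$$
It is an isomorphism on $W \times O$ for convex $O$, since then
$\Sec(W \times O) \simeq y(W)$.  By the five lemma, it is an isomorphism on every open pair
in $M$ itself.

\claim{2} The presheaf $E$ is an object of $\cN(M;\Q)$.

\vspace{.1in}

\pf We have $\Hom([P],E[i]) = H^i(P)$ for open pairs $P$ in $M$.  By Lemma \ref{open}(iii),
$E$ takes Mayer-Vietoris squares to cartesian squares.  By Lemmas \ref{open}(i) and
\ref{brown}(i), it takes directed unions to limits.  So $E$, extended by
$E(\emptyset) = 0$, is a sheaf.  Its values are rational spectra, because $k$ acts on it.
Hence $E \in \cD(M;\Q)$, and $H^*(W;E) = H^*(W)$.

The homotopy axiom for $H$ and Lemma \ref{open}(iv) now verify the condition of Lemma
\ref{balls}(i).  So $E \in \cD_\cS(M;\Q)$.  Its stalk at $x$ has cohomology $H^*(B_x)$,
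which is finite dimensional over $k$. \done

\claim{3} The map $\alpha$ is an isomorphism for all $P$.  Consequently,
$H \cong \Phi(E)$.

\vspace{.1in}

\pf Since $E$ is a sheaf, $\bar h_*$ inverts stalkwise equivalences.  By Lemma
\ref{compare}(i), the functor $P \mapsto \bar h_*([P])$ therefore satisfies excision and
commutes with directed unions.  The sets $W \times O$ form a basis of $M \times \R^n$ which is
closed under intersections, and $\alpha$ is an isomorphism on them.  By Mayer-Vietoris, it is
an isomorphism on their finite unions.  It is then an isomorphism on all open sets, and on all
open pairs.  Dualizing, and using Lemma \ref{compare}(ii), we get $k$-linear isomorphisms
$H^*(P) \cong H^*(P;p^*E)$.  They commute with inclusions, projections and coboundaries. \done

\claim{4} For every $E' \in \cN(M;\Q)$, each morphism $\theta : \Phi(E') \to \Phi(E)$ comes
from a unique morphism $E' \to E$ in $\cN(M;\Q)$.

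\vspace{.1in}

\pf For a labeled complex $K$, the map $K \to \Sec(O(K))$ is a stalkwise equivalence.  This
follows from Lemma \ref{compare}(i) and the proof of Claim 1.  So Lemma \ref{compare}(ii)
identifies $\Hom([K,L],E'[i])$ with $H^i(O(K),O(L);p^*E')$, and likewise for $E$.

By Proposition \ref{maps}, $\theta$ commutes with all maps over $M$.  It also commutes with
coboundaries, and hence with suspension.  So it defines a natural transformation
$\Hom(-,E')|_\cC \to \Hom(-,E)|_\cC$.  By Lemma \ref{brown}(iii), this is induced by a unique
$\phi : E' \to E$.  By uniqueness, $\phi$ commutes with $k$.

The morphisms $\Phi(\phi)$ and $\theta$ agree on all the pairs $(O(K),O(L))$.  Since $\alpha$ is
onto, a class in $H^*(P;p^*E)$ is determined by its pull-backs along maps from such pairs to $P$.
Hence $\Phi(\phi) = \theta$. \done

Claim 3 shows that $\Phi$ is essentially surjective.  Given $E' \in \cN(M;\Q)$, apply the
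construction to $H = \Phi(E')$.  By Claim 4, the isomorphism $\Phi(E') \cong \Phi(E)$ comes from a
morphism $E' \to E$.  This morphism is bijective on the cohomology of balls, so it is an
isomorphism.  Therefore Claim 4 holds with any object of $\cN(M;\Q)$ in place of $E$, and $\Phi$ is
fully faithful. \done

\section{Change of Coefficients}

In this section, we deduce Theorems \ref{main} and \ref{alg} from Theorem \ref{rep}.  Let $k$ have
characteristic zero.  For $J \subset I$, put
$$R_J = \Q[\, t_i^{\pm 1} \; | \; i \in J \,] \subset k.$$
The $t_i$ are algebraically independent, so for finite $J$ this is the group algebra of
$\pi_1(T^J)$.  Limits over $J$ will run over the finite subsets of $I$.  An object of such a limit
of categories is a family of objects with transitive isomorphisms.

\begin{lemma}\label{tori}
There is an equivalence
$$\cF^\infty_t(M,\cS;k) \simeq \varprojlim\nolimits_J \cN(M;R_J),$$
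where the transition functors are restrictions of scalars.  Under it, the functor of Theorem
\ref{main} becomes restriction of scalars from $k$.
\end{lemma}

\pf Let $\cL_J$ be the local system on $T^J$ given by the regular representation $R_J$.  Pull-back
identifies $\cD_\cS(M;\Q)$ with $\cD_\cS(M \times \R^J;\Q)$.  By descent along $\R^J \to T^J$, the
functor
$$\cD_\cS(M;R_J) \to \cD_\cS(M \times T^J;\Q), \qquad E \mapsto E \boxtimes_{R_J} \cL_J,$$
is an equivalence.  Restriction to a subtorus corresponds to restriction of scalars.

By Theorem \ref{rep}, a stable Fary functor on $M \times T^J$ is thus the same as a complex
$E_J \in \cD_\cS(M;R_J)$ with a ring homomorphism $k \to \End(E_J)$, whose stalks are finite
dimensional over $k$.  The monodromy of a pair around the $i$-th circle is induced by parallel
transport in $\cL_J$, that is, by the action of $t_i \in R_J$ on $E_J$.  Since $\Phi$ is faithful,
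the monodromy axiom says that this action equals that of $t_i \in k$.  In other words, it says that
$E_J \in \cN(M;R_J)$.

The right side of the isomorphism in Definition \ref{twisted} is the hypercohomology of the
restriction of the complex on $M \times T^{J'}$ to $M \times T^J$.  Since $\Phi$ is fully faithful,
these isomorphisms amount to transitive isomorphisms $E_J \cong E_{J'}$ in $\cN(M;R_J)$.  Finally,
$F \boxtimes_{R_J} \cL_J = F \boxtimes_k L_J$ for a complex $F$ over $k$. \done

For a ring $R$ with $\Q \subset R \subset k$, let $\cC_R$ be the triangulated category of compact
objects of $\cD_\cS(M;R)$.  By Lemma \ref{balls}, it is generated by the $G_x$ under shifts, cones
and direct summands.  For $R \subset R'$, extension of scalars takes $G_x$ to $G_x$.  Moreover, if
$R'$ is flat over $R$, compactness gives
\begin{equation}\label{base}
\Hom(R' \otimes_R C, \, R' \otimes_R C') = R' \otimes_R \Hom(C,C')
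\qquad \mbox{for } C, C' \in \cC_R.
\end{equation}
Let $\Coh(R)$ be the category of $R$-linear cohomological functors $G$ from $\cC_R^{op}$ to
$k$-vector spaces, such that $\bigoplus_i G(C[i])$ is finite dimensional for every $C$.

\begin{lemma}\label{yoneda}
The functor $\cN(M;R) \to \Coh(R)$ given by $E \mapsto \Hom(-,E)$ is an equivalence.  It takes
restriction of scalars to composition with extension of scalars.
\end{lemma}

\pf The two finiteness conditions correspond, because the $G_x$ corepresent the stalks.  Given
$G \in \Coh(R)$, apply Lemma \ref{brown} to $h = G^\vee$.  It gives an $E$ with
$\Hom(-,E)|_{\cC_R} = G^{\vee\vee} = G$.  By part (iii) of that lemma, the action of $k$ on $G$ makes
$E$ an object of $\cN(M;R)$, and our functor is bijective on morphisms into $E$.  If
$G = \Hom(-,E')$, we obtain a map $E' \to E$ which is an isomorphism on stalks.  So every object is
isomorphic to such an $E$.  The last assertion is adjunction. \done

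\noindent
{\bf Proof of Theorem \ref{main}:}  Put $R = R_I$, and recall that $\cN(M;k) = D^b_\cS(M;k)$.  By
Lemmas \ref{tori} and \ref{yoneda}, it suffices to show that both of the functors
$$\Coh(k) \to \Coh(R) \to \varprojlim\nolimits_J \Coh(R_J)$$
are equivalences.

{\it Step 1.}  The ring $R$ is the union of the $R_J$, and it is flat over each of them.  Consider
the objects of $\cC_R$ which come from some $\cC_{R_J}$.  By (\ref{base}), every morphism between
them, and every equality of such morphisms, is already present for a finite $J$.  So these objects
are closed under cones and summands, and they exhaust $\cC_R$.  Thus $\cC_R$ is the direct limit of
the $\cC_{R_J}$, and each of its distinguished triangles comes from a finite stage.  It follows that
the second functor is an equivalence.

{\it Step 2.}  We claim that every object of $\cC_k$ is a summand of $k \otimes_R C_0$, for some
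$C_0 \in \cC_R$.  Let $k_0$ be the fraction field of $R$, and let $k'$ run over the finite
extensions of $k_0$ in $k$.  Since $k$ is algebraic over $k_0$, we have
$k = \varinjlim k \otimes_{k'} k$ as a $k$-bimodule.  Since $k'$ is separable over $k_0$, the
bimodule $k \otimes_{k'} k$ is a direct summand of $k \otimes_{k_0} k = k \otimes_R k$.

Let $C \in \cC_k$.  Then $C = \varinjlim k \otimes_{k'} C$.  By compactness, $C$ is a retract of some
$k \otimes_{k'} C$, and therefore of $k \otimes_R C$.  Now write $C$, viewed over $R$, as a filtered
colimit of objects of $\cC_R$.  A second use of compactness proves the claim.

The same argument applies in the $\infty$-category of arrows of $\cD_\cS(M;k)$.  This category is
compactly generated by the arrows between compact objects \cite[Proposition 5.3.5.15]{Lu}, and
similarly over $R$.  Taking cofibers, we find that every distinguished triangle of $\cC_k$ is a
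summand of one which comes from $\cC_R$.

{\it Step 3.}  The field $k$ is flat over $R$.  By (\ref{base}) and Step 2, the category $\cC_k$ is
obtained from $\cC_R$ by tensoring the morphisms with $k$ and splitting idempotents.  So $R$-linear
functors from $\cC_R^{op}$ to $k$-vector spaces are equivalent to $k$-linear functors on $\cC_k^{op}$.
A summand of an exact sequence is exact.  Hence, by Step 2, the extension of a cohomological functor
is cohomological.  The finiteness condition also passes to summands.  So the first functor is an
equivalence. \done

\noindent
{\bf Proof of Theorem \ref{alg}:}  The first assertion is the case $I = \emptyset$ of Theorem
\ref{main}.

Suppose $k$ has characteristic zero and contains a transcendental element $\lambda$.  Step 3 of the
proof of Theorem \ref{false} gives a non-split extension of local systems on $\C^*$ which splits over
$\Q$.  Its class is a non-zero morphism which acts by zero on all pairs in all the
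$\C^* \times \R^n$.  So the functor is not faithful.

Suppose $k$ has positive characteristic, and let $M$ be a point.  The Bockstein operation, extended
$k$-linearly and taken with suitable signs, is a morphism $\Phi(k) \to \Phi(k[1])$.  It is non-zero on
a regular neighborhood of a Moore space in $\R^n$.  But $\Hom(k,k[1]) = 0$, so the functor is not
full. \done

\end{document}
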